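\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cS{\mathcal S}
\def\e{\varepsilon}
\def\ti{\tilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\title[Two spectra, uncertainty and Fekete points]{The two-spectra theorem with uncertainty\\ via Fekete points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Makarov and Poltoratski which determines how much of the potential of a Schr\"odinger operator must be known when its two spectra are given only up to prescribed errors. The original argument rests on the solutions of the Gap and Type Problems. Ours uses neither these nor the Beurling--Malliavin theorems. They are replaced by Jensen's formula, a canonical product, and an extremal problem for finite sets of roots of unity. We close with two questions.
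\end{abstract}

\maketitle

\section{Introduction}

Uniqueness problems for differential operators often lead to the Uncertainty Principle in Harmonic Analysis. Two operators with similar spectral data produce an entire function of exponential type which is small on a sequence, and one has to decide whether such a function can exist. This note treats a problem of that kind in which the decision can be reached by elementary means.

Our subject is the operator $Lu=-u''+qu$ on $[0,\pi]$ with a real potential $q\in L^2$. Borg \cite{Borg} proved that two of its spectra determine $q$. Hochstadt and Lieberman \cite{HL} showed that one of the spectra can be traded for half of the potential. Gesztesy and Simon \cite{GS} found further exchanges of this type, and Horv\'ath \cite{Hor} related them to completeness of exponentials.

Makarov and Poltoratski \cite{MP} considered the case when all eigenvalues of both spectra are measured, but with errors $\e_n$. They proved that the fraction of the interval on which $q$ must be supplied to restore uniqueness is
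\begin{equation}\label{U}
U=\sup\Big\{D_*(\Phi):\ \Phi\subset\Z,\ \sum_{n\in\Phi\cap\N}\frac{\log_-\e_n}{1+n^2}<\infty\Big\}.
\end{equation}
Here $D_*$ is the interior Beurling--Malliavin (BM) density and $\log_-t=\max(0,-\log t)$. The exact statement is Theorem \ref{main} below.

The proof in \cite{MP} uses de Branges spaces and the Krein spectral shift to pass to measures with a spectral gap. It then applies a discretization lemma from \cite{Det} and the Type theorem \cite{Gap,Type}, which in turn builds on the BM theory \cite{BM1,BM2}. The result is revisited in \cite{MPZ} and in Lecture 14 of \cite{Lect}, where it again appears as an application of the Gap and Type theorems. The closest simplification known to us is due to Baranov, Belov and Ulanovskii \cite{BBU}. They derive the unweighted Gap theorem for separated sequences from the BM theorem.

None of these tools is needed here. We take for granted only Borg's theorem, the basic estimates for solutions and eigenvalues, and three textbook facts about entire functions listed in Section \ref{dens}. Uniqueness comes from Jensen's formula applied to a Wronskian. For non-uniqueness we construct an entire function which is small on the integers and realize it as a Wronskian by the contraction principle. The decisive step is Lemma \ref{mult}, a discrete multiplier theorem. Its multiplier is a limit of Lagrange polynomials of weighted Fekete sets, and the estimate behind it is a single summation by parts.

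Most of the ingredients have classical sources. The Wronskian is a standard tool in this area \cite{HL,GS,Hor}, and \cite{MP} uses it to reprove Horv\'ath's theorem. Local solution of inverse problems by iteration goes back to Borg; see also \cite{PT}. Lemmas \ref{jensen} and \ref{zeros} are variants of the elementary parts of the BM theory \cite{BM2,Koo}, and blocks with vanishing moments are modeled on the atoms of \cite{MIF}. The bound for Lagrange polynomials at Fekete points is standard \cite{ST}. The statement of Lemma \ref{mult} is not new, since it follows from the Type theorem; closely related results on logarithmic sums are in \cite{KP}. The use of energy to produce multipliers is due to Beurling and Malliavin \cite{BM1}, and Lemma \ref{energy} is a finite analog of the energy relation in Koosis' work on polynomials \cite[Chapter VIII.B]{Koo}. Koosis \cite{Koo98} deduced the multiplier theorem from that work by means of de Branges' extremal measures. We have not found the finite argument of Sections \ref{sEnergy} and \ref{sMult} in the literature.

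The sections are arranged as follows.
\begin{itemize}
\item Section \ref{spectra} fixes the notation for operators and spectra.
\item In Sections \ref{sW} and \ref{sInv} we pass from a pair of operators to an entire function, and back.
\item Section \ref{dens} recalls the interior density, and Section \ref{sJensen} shows that an entire function cannot be small at too many integers.
\item In Sections \ref{sZeros}--\ref{sMult} we construct functions which show that this restriction is sharp.
\item Section \ref{sMain} contains the statement and the proof of the theorem.
\item In Section \ref{sProb} we raise two further questions.
\end{itemize}

\section{Entire functions attached to the operator}

\subsection{The two spectra}\label{spectra}

Let $\Sigma_{DD}$ be the spectrum of $L$ with the conditions $u(0)=u(\pi)=0$, and let $\Sigma_{ND}$ be its spectrum with $u'(0)=u(\pi)=0$. As in \cite{MP}, $\cS^2$ is the class of operators with real $q\in L^2(0,\pi)$ for which $\Sigma_{ND}$, and hence $\Sigma_{DD}$, is positive. For $L\in\cS^2$ we write $\Sigma_{DD}=\{\lambda_n^2\}$ and $\Sigma_{ND}=\{\eta_n^2\}$, where $n\in\N=\{1,2,\dots\}$ and the sequences $\lambda_n,\eta_n$ are positive and increasing. Then
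$$\lambda_n=n+o(1),\qquad \eta_n=n-\tfrac12+o(1).$$

\begin{theorem}[Borg \cite{Borg}]\label{borg}
Two operators from $\cS^2$ with the same $\Sigma_{DD}$ and the same $\Sigma_{ND}$ have the same potential a.e.
\end{theorem}

Throughout, $y=\im z$, and $C$ stands for various positive constants. An entire function is called real if it is real on $\R$.

It is convenient to start from the right endpoint. Put $p(x)=q(\pi-x)$ and let $u(x,z)$ solve
$$-u''+pu=z^2u,\qquad u(0,z)=0,\quad u'(0,z)=1.$$
This solution is even and entire in $z$, and it satisfies
$$u(x,z)=\frac{\sin zx}{z}+\int_0^x\frac{\sin z(x-t)}{z}\,p(t)u(t,z)\,dt .$$
Gronwall's inequality gives the usual estimates (cf. \cite[Chapter 1]{PT}), uniformly for $p,\ti p$ in a bounded subset of $L^2$:
\begin{align}
(1+|z|)\,|u|+|u'|&\le Ce^{x|y|},\label{est1}\\
(1+|z|)\,|u-\ti u|+|u'-\ti u'|&\le C\,\|p-\ti p\|_2\,\frac{e^{x|y|}}{1+|z|}.\label{est2}
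\end{align}
Set
$$A(z)=zu(\pi,z),\qquad B(z)=u'(\pi,z).$$
The functions $A(z)/z$ and $B(z)$ vanish exactly when $z^2\in\Sigma_{DD}$ and $z^2\in\Sigma_{ND}$, respectively, and they have no common zeros. By \eqref{est1} and Cauchy's estimate, $A$, $B$, $A'$ and $B'$ are bounded on $\R$. For $q=0$ we have $A=\sin\pi z$ and $B=\cos\pi z$.

\subsection{The Wronskian of a pair of operators}\label{sW}

For any two potentials, integration of $(\ti uu'-u\ti u')'=(p-\ti p)u\ti u$ gives
\begin{equation}\label{wr}
F(z):=\ti A(z)B(z)-A(z)\ti B(z)=z\int_0^\pi(p-\ti p)\,u\,\ti u\,dx .
\end{equation}

\begin{lemma}\label{wronsk}
Let $L,\ti L\in\cS^2$ be distinct, with $q=\ti q$ on $(0,d\pi)$, $0<d<1$. Then $F\not\equiv0$, $|F(z)|\le Ce^{2\pi(1-d)|y|}$, and
$$|F(\lambda_n)|\le C|\lambda_n-\ti\lambda_n|,\qquad |F(\eta_n)|\le C|\eta_n-\ti\eta_n|,\qquad n\in\N.$$
\end{lemma}

\begin{proof}
The integrand in \eqref{wr} vanishes for $x>(1-d)\pi$, so the growth estimate follows from \eqref{est1}. Next,
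$$F(\lambda_n)=\big(\ti A(\lambda_n)-\ti A(\ti\lambda_n)\big)B(\lambda_n),\qquad
F(\eta_n)=\big(\ti B(\ti\eta_n)-\ti B(\eta_n)\big)A(\eta_n),$$
and $A,B,\ti A',\ti B'$ are bounded on $\R$. Finally, if $F\equiv0$, then $A/(zB)$ and $\ti A/(z\ti B)$ have the same zeros and poles, and $L=\ti L$ by Theorem \ref{borg}.
\end{proof}

\subsection{An operator with a prescribed Wronskian}\label{sInv}

\begin{lemma}\label{realize}
Let $0<d<1$ and $\tau=(1-d)\pi$. Let $\Psi\not\equiv0$ be an even real entire function with $|\Psi(z)|\le C(1+|z|)^{-3}e^{2\tau|y|}$. For every sufficiently small $\kappa>0$ there is $L\in\cS^2$ such that $q=0$ on $(0,d\pi)$, $0<\|q\|_2\le C\kappa$, and
$$|\lambda_n-n|\le\kappa n|\Psi(n)|,\qquad \big|\eta_n-(n-\tfrac12)\big|\le\kappa n\big|\Psi(n-\tfrac12)\big|,\qquad n\in\N.$$
\end{lemma}

\begin{proof}
Let $H$ be the space of real $p\in L^2(0,\tau)$ with mean zero, extended by $0$ to $(\tau,\pi)$. We first find $p\in H$ for which the function
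$$W(z)=\int_0^\tau p(x)\,u(x,z)\,\frac{\sin zx}{z}\,dx$$
equals $\kappa\Psi$. At the points $z_k=\pi k/(2\tau)$, $k\in\N$, we have $z_k^2W(z_k)=T_k(p)+R_k(p)$, where
\begin{align*}
T_k(p)&=\int_0^\tau p\,\sin^2z_kx\,dx=-\frac12\int_0^\tau p\,\cos\frac{\pi kx}{\tau}\,dx,\\
R_k(p)&=\int_0^\tau p\,\big(z_ku(x,z_k)-\sin z_kx\big)\sin z_kx\,dx .
\end{align*}
The map $T=(T_k)$ is an isomorphism of $H$ onto the real space $\ell^2$. Also $R(0)=0$, and by \eqref{est2}, on the unit ball of $H$,
$$|R_k(p)-R_k(\ti p)|\le\frac Ck\,\big(\|p\|_2+\|\ti p\|_2\big)\,\|p-\ti p\|_2 .$$
The sequence $g=(z_k^2\Psi(z_k))$ belongs to $\ell^2$. Hence, for small $\kappa$, the map $p\mapsto T^{-1}(\kappa g-R(p))$ is a contraction of a ball $\|p\|_2\le C\kappa$ into itself. For its fixed point, the even function $W-\kappa\Psi$ vanishes at all $\pm z_k$ and is $O\big((1+|z|)^{-2}e^{2\tau|y|}\big)$. Thus $z(W-\kappa\Psi)/\sin2\tau z$ is entire and tends to zero on the circles $|z|=\pi(k+\frac12)/(2\tau)$. It follows that $W=\kappa\Psi$. In particular, $p\ne0$.

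Put $q(x)=p(\pi-x)$. Identity \eqref{wr} with $\ti p=0$ reads
$$B(z)\sin\pi z-A(z)\cos\pi z=\kappa z\Psi(z),$$
so that
\begin{equation}\label{values}
|A(n)|=\kappa n|\Psi(n)|,\qquad |B(n-\tfrac12)|=\kappa(n-\tfrac12)|\Psi(n-\tfrac12)|.
\end{equation}
By \eqref{est2}, the differences $A-\sin\pi z$ and $B-\cos\pi z$ are at most $C\kappa e^{\pi|y|}$ in modulus, and so their derivatives are $O(\kappa)$ on $\R$. Let $\kappa$ be small. Then $B$ has no zeros on $i\R$, which means that $L\in\cS^2$. On each interval $[n-\frac14,n+\frac14]$, $n\in\Z$, we have $|A'|\ge1$ and $A$ has exactly one zero, and $A$ has no other real zeros. Since $A(0)=0$, the zero near $n\in\N$ is $\lambda_n$, and $|\lambda_n-n|\le|A(n)|$. In the same way $|\eta_n-(n-\frac12)|\le|B(n-\frac12)|$. Now apply \eqref{values}.
\end{proof}

\section{Entire functions which are small on the integers}

\subsection{The interior density and three classical facts}\label{dens}

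A family of disjoint bounded intervals $I\subset\R$ is called \emph{long} if
$$\sum_I\frac{|I|^2}{1+\dist^2(0,I)}=\infty,$$
and \emph{short} if this sum is finite. For $\Phi\subset\Z$, the interior BM density $D_*(\Phi)\in[0,1]$ is the infimum of those $d$ for which some long family satisfies $\#(\Phi\cap I)\le d|I|$ for all its members.

Intervals of bounded length always form a short family, so they may be discarded from any long family. Consequently, $D_*(\Phi)=D_*(\Phi')$ whenever $\#(\Phi\cap I)-\#(\Phi'\cap I)$ is bounded over all intervals $I$.

We will use the following facts; see \cite[Chapters 6, 8, 10]{Boas}.
\begin{itemize}
\item[(a)] If $f\not\equiv0$ is entire, of exponential type at most $\sigma$, and bounded on $\R$, then $|f(z)|\le Ce^{\sigma|y|}$ and $\int_\R\log_-|f(x)|\,\frac{dx}{1+x^2}<\infty$.
\item[(b)] If positive numbers $t_j$ satisfy $\#\{j:t_j\le t\}\sim ct$ as $t\to\infty$, then $\prod(1-z^2/t_j^2)$ has exponential type $\pi c$.
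\item[(c)] (Cartwright) An entire function of exponential type less than $\pi$ which is bounded on $\Z$ is bounded on $\R$.
\end{itemize}

\subsection{A lower bound from Jensen's formula}\label{sJensen}

\begin{lemma}\label{jensen}
Let $f\not\equiv0$ be entire with $|f(z)|\le Ce^{\pi b|y|}$, $0<b<1$. Let $t_n$, $n\in\N$, be real numbers with $t_n-n\to0$. Then there is $\Phi\subset\Z$ such that
$$D_*(\Phi)\ge1-b\qquad\text{and}\qquad\sum_{n\in\Phi\cap\N}\frac{\log_-|f(t_n)|}{1+n^2}<\infty .$$
\end{lemma}

\begin{proof}
We may take $C=1$. On $\R$ the function $v=-\log|f|$ is non-negative, and $\int v\,\frac{dx}{1+x^2}<\infty$ by (a). Let $\Phi$ be the set of integers $n$ such that $f$ has no zeros in the disc $|z-n|<\frac12$.

For $n\in\Phi$ the function $\frac{\pi b}2-\log|f|$ is non-negative and harmonic in this disc. If $|t_n-n|\le\frac14$, Harnack's inequality gives
$$\log_-|f(t_n)|\le 18\int_{n-1/4}^{n+1/4}\Big(\frac{\pi b}2+v\Big)dx .$$
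So the series converges once finitely many points are removed from $\Phi$. This removal does not affect the density.

To estimate the density, fix a small $\delta>0$ and consider an interval $I$ with $\#(\Phi\cap I)\le(1-b-4\delta)|I|$. Put $R=\delta|I|$. Each integer $n\notin\Phi$ has its own zero of $f$ within distance $\frac12$. Jensen's formula in the disc of radius $R$ centered at $x\in\R$ therefore gives
$$\sum_{n\in\Z\setminus\Phi}\log_+\frac{R}{|x-n|+\frac12}\le 2bR+v(x).$$
Integrate this over $I$. At least $(b+2\delta)|I|-1$ integers $n\in I\setminus\Phi$ lie at distance $R$ or more from the endpoints of $I$. For $R>\frac12$, each of them contributes $2R-1-\log2R$. Hence, as $|I|\to\infty$,
$$\int_Iv\,dx\ge\big((b+2\delta)|I|-1\big)(2R-1-\log 2R)-2bR|I|=(4\delta^2-o(1))\,|I|^2 .$$
Thus any family of disjoint, sufficiently large intervals of this kind satisfies
$$\sum_I\frac{|I|^2}{1+\sup_I x^2}\le C\int_\R\frac{v\,dx}{1+x^2}<\infty .$$
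The terms of this series tend to zero, so $1+\sup_Ix^2\le C(1+\dist^2(0,I))$ and the family is short. We conclude that $D_*(\Phi)\ge1-b-4\delta$ for every small $\delta$.
\end{proof}

\subsection{A product with prescribed zeros}\label{sZeros}

\begin{lemma}\label{zeros}
Let $\Phi\subset\Z$ and $0<d<D_*(\Phi)$. There is an even real entire function $G$ of exponential type less than $\pi(1-d)$ such that $G(0)=1$, $G=0$ on $\N\setminus\Phi$, and
$$\sum_{n\in\N}\frac{\log_+|G(n)|}{n^2}<\infty .$$
\end{lemma}

\begin{proof}
Choose $b$ and a rational $c$ with $1-D_*(\Phi)<b<c<1-d$. Let $Q$ be the denominator of $c$.

\emph{The partition.} Put $x_0=Q$. Let $x_{k+1}$ be the least multiple of $Q$ exceeding $x_k$ for which $I_k=(x_k,x_{k+1}]$ contains at most $b|I_k|$ points of $\N\setminus\Phi$. Every rejected interval $J=(x_k,x]$ satisfies $\#(\Phi\cap J)<(1-b)|J|$. If all were rejected, then for any integer $K>1$ the long family $(x_k+QK^j,x_k+QK^{j+1}]$, $j\in\N$, would give $D_*(\Phi)\le\frac K{K-1}(1-b)$. This is false for large $K$, so $x_{k+1}$ exists. The non-empty intervals $(x_k,x_{k+1}-Q]$ were rejected, and so they form a short family. Therefore
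\begin{equation}\label{short}
\sum_k\frac{|I_k|^2}{x_k^2}<\infty .
\end{equation}

\emph{The zeros.} Let $Z_k$ consist of the points of $I_k\cap(\N\setminus\Phi)$ and one more point $t_k$, repeated so that $Z_k$ has $c|I_k|$ elements in all. The point $t_k$ is repeated at least $(c-b)|I_k|$ times. We choose it so that the measure
$$\nu_k=\sum_{t\in Z_k}\delta_t-c\,\mathbf 1_{I_k}\,dt$$
satisfies
\begin{equation}\label{moments}
\int d\nu_k=\int s\,d\nu_k=0,\qquad\text{where } s=s(t)=\frac1t-\frac1{x_k}.
\end{equation}
Put $\rho_k=|I_k|/x_k^2$. Since $-\rho_k\le s\le0$ on $I_k$, the value of $s(t_k)$ required by \eqref{moments} is at most $C_0\rho_k$ in modulus, where $C_0=c/(c-b)>1$. By \eqref{short}, $x_k\rho_k\to0$. So for all $k\ge k_0$ such a point $t_k>0$ exists and $|I_k|\le x_k/2$; moreover $t_k/x_k\to1$. Define
$$G(z)=\prod_{n=1}^{x_{k_0}}\Big(1-\frac{z^2}{n^2}\Big)\prod_{k\ge k_0}\ \prod_{t\in Z_k}\Big(1-\frac{z^2}{t^2}\Big).$$
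The counting function of its positive zeros is asymptotic to $ct$, so $G$ has type $\pi c$ by (b).

\emph{The estimate.} For real $x\ne0$ put $\xi=1/x-1/x_k$ and
$$V_k(x)=\int\log\Big|1-\frac xt\Big|\,d\nu_k(t)=\int\log\frac{|\xi-s|}{\rho_k}\,d\nu_k .$$
If $|\xi|\ge2C_0\rho_k$, then Taylor's formula and \eqref{moments} give $|V_k(x)|\le C|I_k|\rho_k^2/\xi^2$. If $|\xi|<2C_0\rho_k$, then $V_k(x)\le C|I_k|$. Indeed, each element of $Z_k$ contributes at most $\log3C_0$, and the continuous part of $\nu_k$ contributes at most
$$x_{k+1}^2\int_\R\log_+\frac{\rho_k}{|\xi-s|}\,ds=2x_{k+1}^2\rho_k\le8|I_k| .$$
Since $|\xi|=|x-x_k|/(|x|x_k)$, the two bounds together say that
$$\frac{V_k(x)}{x^2}\le C|I_k|\min\Big\{\frac1{x^2},\ \frac{|I_k|^2}{x_k^2(x-x_k)^2}\Big\}.$$
We use the first entry when $|x-x_k|\le|I_k|$ and the second otherwise, and obtain
\begin{equation}\label{Vk}
\sum_{n\in\Z\setminus\{0\}}\frac{\max(V_k(n),0)}{n^2}\le C\,\frac{|I_k|^2}{x_k^2}.
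\end{equation}
Finally, for $n\in\N$,
$$\log|G(n)|\le C\log(1+n)+\sum_{k\ge k_0}\big(V_k(n)+V_k(-n)\big)+c\int_{x_{k_0}}^\infty\log\Big|1-\frac{n^2}{t^2}\Big|\,dt .$$
The last integral is non-positive: its integrand changes sign once, from plus to minus, and has integral zero over $(0,\infty)$. The lemma now follows from \eqref{Vk} and \eqref{short}.
\end{proof}

\subsection{An energy inequality for roots of unity}\label{sEnergy}

Let $N\ge3$ be odd. Denote by $\Omega_N$ the set of points $\zeta_n=e^{2\pi in/N}$, $|n|<N/2$. Note that
\begin{equation}\label{chord}
4|n|\le N|1-\zeta_n|\le2\pi|n| .
\end{equation}

\begin{lemma}\label{energy}
Let $\Gamma\subset\Omega_N\setminus\{1\}$ have $m$ elements, and let $P(\zeta)=\prod_{\alpha\in\Gamma}(\zeta-\alpha)$. Then
$$\sum_{\alpha\in\Gamma}\frac1{|1-\alpha|^2}\Big(4-\log\frac{|P'(\alpha)|}{N|P(1)|}\Big)\ge\frac{m^2}8 .$$
\end{lemma}

\begin{proof}
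We replace $\log|1-\zeta|$ by its Fej\'er mean
$$k(\zeta)=-\sum_{j=1}^N\frac{f_j}{j}\re\zeta^j,\qquad f_j=1-\frac jN .$$
Clearly $k(1)\ge-\log N$. For $\zeta\in\Omega_N\setminus\{1\}$ we have $\zeta^N=1$ and $\sum_{j=1}^N\zeta^j=0$, so
$$k(\zeta)-\log|1-\zeta|=\re\sum_{j>N}\frac{\zeta^j}j=\frac12\int_0^1t^{N-1}\Big(\frac{1-t^2}{|1-t\zeta|^2}-1\Big)dt .$$
Since $|1-t\zeta|\ge\frac12|1-\zeta|$, this is at most $\frac1{2N}+\frac4{N^2|1-\zeta|^2}$ in modulus. By \eqref{chord}, these errors add up to less than $2$ over $\Omega_N\setminus\{1\}$. Hence the function $V(\zeta)=\sum_{\beta\in\Gamma}k(\zeta\bar\beta)$ satisfies
$$V(\alpha)-V(1)\ge\log\frac{|P'(\alpha)|}{N|P(1)|}-4,\qquad\alpha\in\Gamma .$$
It remains to show that
$$E:=\sum_{\alpha\in\Gamma}\frac{V(\alpha)-V(1)}{|1-\alpha|^2}\le-\frac{m^2}8 .$$
Put
$$r_j=\sum_{\alpha\in\Gamma}\frac{1-\alpha^j}{|1-\alpha|^2}.$$
Then $r_0=r_N=0$. Because $|1-\alpha|^2=2-\alpha-\bar\alpha$, we also have
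$$\re r_1=\frac m2,\qquad r_{j+1}-2r_j+r_{j-1}=\sum_{\beta\in\Gamma}\beta^j .$$
Write $r_j=jh_j$, with $h_0=h_N=0$. The definition of $V$ gives
\begin{align*}
E&=\sum_{j=1}^{N-1}f_j\re\Big[\bar h_j\big((j+1)h_{j+1}-2jh_j+(j-1)h_{j-1}\big)\Big]\\
&=-\sum_{j=0}^{N-1}c_j\,|h_{j+1}-h_j|^2,\qquad\text{where } 2c_j=(j+1)f_j+jf_{j+1}.
\end{align*}
To check the second equality, compare coefficients. That of $\re h_j\bar h_{j+1}$ is $2c_j$ on both sides. Those of $|h_j|^2$ agree because $f_j$ is linear in $j$, which makes $c_j+c_{j-1}=2jf_j$. All $c_j$ are non-negative and $c_0=\frac12$. Therefore $E\le-\frac12|h_1|^2\le-m^2/8$.
\end{proof}

\subsection{Fekete points and multipliers}\label{sMult}

The weight in the next lemma is not subject to any regularity condition.

\begin{lemma}\label{mult}
Let $0<\sigma<\pi$, and let $w_n\ge0$, $n\in\N$, satisfy $\sum w_n/n^2<\infty$. There is an even real entire function $M$ of exponential type at most $\sigma$ such that $M(0)=1$ and $|M(n)|\le Ce^{-w_n}$ for all $n\in\N$.
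\end{lemma}

\begin{proof}
After adding $2\log n$ to $w_n$ we may assume that $\sum e^{-w_n}<\infty$. Put $\theta=\sigma/(2\pi)$. By dominated convergence there is $K$ such that
\begin{equation}\label{K}
\sum_{n\in\N}\frac{\max\big(0,\ w_n+\log(2\pi n)+4-K\big)}{n^2}<\theta^2 .
\end{equation}
For odd $N\ge3$ define a weight on $\Omega_N$ by $w(1)=K$ and $w(\zeta_n)=w_{|n|}$ for $n\ne0$. Among the subsets of $\Omega_N$ with $m=\lceil\theta N\rceil$ elements, choose $\Gamma$ maximizing
$$\prod_{\substack{\{\alpha,\beta\}\subset\Gamma\\ \alpha\ne\beta}}|\alpha-\beta|\ \prod_{\alpha\in\Gamma}e^{w(\alpha)} .$$
Let $P(\zeta)=\prod_{\alpha\in\Gamma}(\zeta-\alpha)$, and let
$$P_\alpha(\zeta)=\frac{P(\zeta)}{(\zeta-\alpha)P'(\alpha)},\qquad\alpha\in\Gamma,$$
be the Lagrange polynomials. Replacing $\alpha$ by a point $\zeta\in\Omega_N\setminus\Gamma$ multiplies the maximized product by $|P_\alpha(\zeta)|e^{w(\zeta)-w(\alpha)}$. Hence
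\begin{equation}\label{fekete}
|P_\alpha(\zeta)|\le e^{w(\alpha)-w(\zeta)},\qquad\alpha\in\Gamma,\ \zeta\in\Omega_N ,
\end{equation}
the case $\zeta\in\Gamma$ being trivial.

We claim that $1\in\Gamma$. If not, \eqref{fekete} at $\zeta=1$ and \eqref{chord} show that every $\alpha=\zeta_n\in\Gamma$ satisfies
$$-\log\frac{|P'(\alpha)|}{N|P(1)|}\le w_{|n|}+\log(2\pi|n|)-K .$$
Then Lemma \ref{energy}, \eqref{chord} and \eqref{K} give
$$\frac{m^2}8\le\frac{N^2}{16}\sum_{n\ne0}\frac{\max\big(0,\ w_{|n|}+\log(2\pi|n|)+4-K\big)}{n^2}<\frac{\theta^2N^2}8 ,$$
which contradicts $m\ge\theta N$.

We can therefore set $M_N(z)=P_1(e^{2\pi iz/N})$. Then $M_N(0)=1$, and by \eqref{fekete}
$$|M_N(n)|\le e^{K-w_{|n|}},\qquad 0<|n|<N/2 .$$
The polynomial $P_1$ has degree $m-1<\theta N$. Each of its coefficients is at most $N^{-1}\sum_{\zeta\in\Omega_N}|P_1(\zeta)|\le C/N$ in modulus. So $|M_N(z)|\le Ce^{\sigma|y|}$, with $C$ independent of $N$. By Montel's theorem a subsequence converges to an entire function $M_\infty$ which obeys the same bounds and has $M_\infty(0)=1$. Let $M$ be the average of $M_\infty(z)$, $M_\infty(-z)$, $\overline{M_\infty(\bar z)}$ and $\overline{M_\infty(-\bar z)}$.
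\end{proof}

\section{Application to the two-spectra problem}\label{sMain}

We now state and prove the main theorem of \cite{MP}.

\begin{theorem}[Makarov and Poltoratski]\label{main}
Let $\e_n$, $n\in\N$, be positive numbers and let $0\le a<1$. The following conditions are equivalent.

\textup{1)} If $L,\ti L\in\cS^2$ satisfy
\begin{equation}\label{close}
|\lambda_n-\ti\lambda_n|<\e_{2n},\qquad|\eta_n-\ti\eta_n|<\e_{2n+1},\qquad n\in\N,
\end{equation}
and $q=\ti q$ on $(0,d\pi)$ for some $d>a$, then $q=\ti q$ a.e. on $(0,\pi)$.

\textup{2)} $D_*(\Phi)\le a$ for every $\Phi\subset\Z$ such that
$$\sum_{n\in\Phi\cap\N}\frac{\log_-\e_n}{1+n^2}<\infty .$$
\end{theorem}

\begin{proof}
Put $\delta_{2n}=\e_{2n}$ and $\delta_{2n-1}=\e_{2n+1}$, so that $\delta_j$ is the error allowed for the point of the spectra near $j/2$. Shifting the odd elements of $\Phi$ by $2$ changes each count $\#(\Phi\cap I)$ by at most $2$, and so preserves $D_*(\Phi)$. Hence condition 2) is the same for $\{\delta_n\}$ as for $\{\e_n\}$, and we work with $\{\delta_n\}$.

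2) $\Rightarrow$ 1). Suppose that distinct operators $L,\ti L$ satisfy \eqref{close} and $q=\ti q$ on $(0,d\pi)$, where $a<d<1$. Let $F$ be their Wronskian \eqref{wr}. Put $f(z)=F(z/2)$, $t_{2n}=2\lambda_n$ and $t_{2n-1}=2\eta_n$. Then $t_j-j\to0$, and by Lemma \ref{wronsk}
$$f\not\equiv0,\qquad|f(z)|\le Ce^{\pi(1-d)|y|},\qquad|f(t_j)|\le C\delta_j .$$
Lemma \ref{jensen} yields a set $\Phi$ with $D_*(\Phi)\ge d>a$ and $\sum_{\Phi\cap\N}\frac{\log_-\delta_n}{1+n^2}<\infty$. Thus 2) fails.

1) $\Rightarrow$ 2). Suppose that $\sum_{\Phi\cap\N}\frac{\log_-\delta_n}{1+n^2}<\infty$ and $a<d<D_*(\Phi)$. Take $G$ from Lemma \ref{zeros}. Apply Lemma \ref{mult} to
$$w_n=\log_+|G(n)|+3\log n+\mathbf 1_\Phi(n)\log_-\delta_n ,$$
with $\sigma$ so small that $f=MG$ has type at most $\pi(1-d)<\pi$. The function $f$ is even and real, and $f(0)=1$. Since it vanishes on $\N\setminus\Phi$,
$$|f(n)|\le Cn^{-3}\min(1,\delta_n)\qquad\text{for all }n\in\N .$$
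Facts (c) and (a), applied to $z^3f(z)$, give $|f(z)|\le C(1+|z|)^{-3}e^{\pi(1-d)|y|}$. So Lemma \ref{realize} applies to $\Psi(z)=f(2z)$. It produces $L\in\cS^2$ whose potential is non-zero, vanishes on $(0,d\pi)$, and satisfies
$$|\lambda_n-n|\le C\kappa\,\delta_{2n},\qquad\big|\eta_n-(n-\tfrac12)\big|\le C\kappa\,\delta_{2n-1},$$
where $C$ does not depend on $n$ or $\kappa$. The free operator $\ti L$, with $\ti q=0$, has $\ti\lambda_n=n$ and $\ti\eta_n=n-\frac12$. For small $\kappa$ the pair $L,\ti L$ satisfies \eqref{close}, and 1) fails.
\end{proof}

The proof also shows where the counterexamples can be found.

\begin{corollary}
Let $U$ be given by \eqref{U}. If $d>U$, then two operators from $\cS^2$ satisfying \eqref{close} and $q=\ti q$ on $(0,d\pi)$ coincide. If $0<d<U$, then there are distinct operators with these properties such that $\ti q=0$ and $\|q\|_2$ is arbitrarily small.
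\end{corollary}

\section{Further questions}\label{sProb}

\subsection{Problem 1: The critical length}
Theorem \ref{main} says nothing about the case $d=U$. Our construction gives up a small amount of exponential type in Lemmas \ref{zeros} and \ref{mult}, so it does not reach this case either. Which sequences $\{\e_n\}$ give uniqueness at the critical length?

\subsection{Problem 2: A prescribed reference operator}
The counterexamples above are perturbations of the free operator, whose two spectra fill a lattice. This is what allowed us to work with roots of unity. For a given $L\in\cS^2$ and $d<U$, can an equally direct argument produce a second operator satisfying \eqref{close} and agreeing with $L$ on $(0,d\pi)$?

\end{document}
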